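# The time needed by parallel tempering to reach the ground state of the Edwards-Anderson spin glass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size law for the probability that parallel tempering, started at random, finds a true ground state of the Edwards-Anderson spin glass. Bimodal and Gaussian bonds are treated in every dimension $D\ge2$. For a single sample, the probability after $t$ steps is $1-e^{-\Gamma t}+o(1)$, where $\Gamma$ is an explicit equilibrium quantity. For a fixed set of temperatures, $\ln t$ must be proportional to the number of spins $N$. With Gaussian bonds we identify the coefficient and show that the average probability rises over a range of $\ln t$ of order exactly $\sqrt N$. These results replace the empirical formula of Romá et al. We also prove that, with Gaussian bonds, no choice of temperatures reduces $\ln t$ below order $\sqrt N$, even if the temperatures depend on the sample and are adapted during the run.

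## 1. Introduction

The search for ground states (GSs) of the Edwards-Anderson (EA) model [1] is a standard test of optimization methods. The problem is NP-hard in three dimensions (3D), while planar lattices can be solved in polynomial time [2]. Simulated annealing (SA) [3] and parallel tempering (PT) [4] are widely used because they require only single-spin Monte Carlo (MC) moves.

Romá, Risau-Gusman, Ramirez-Pastor, Nieto and Vogel [5] measured the number $t$ of PT steps that gives a GS with average probability $P_0$. For $m$ replicas with temperatures between $1.6$ and $0.1$, and linear size $L$, their data follow

$$t=\frac1m\Big(\frac{P_0}{1-P_0}\Big)^{L^d/q}\exp(bL^c-a),\tag{1}$$

with $c=1/2$ in 2D and $c=1$ in 3D. They presented this expression as heuristic.

Wang, Machta and Katzgraber [6] found that the same curve describes population annealing in 3D. They also pointed out that the equilibrium weight of the GS should decrease exponentially with $N=L^D$ at fixed temperature. Albash, Martin-Mayor and Hen [7] used this observation to argue that temperatures must decrease with size. Such equilibrium arguments leave open whether a run can reach the GS before it equilibrates, and what is gained by cooling further. Huse and Fisher [8] argued that two-level systems limit the effect of slow cooling, and times exponential in $\sqrt N$ have been measured for SA on Chimera graphs [9].

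The rigorous results on PT that we know concern equilibration times and spectral gaps (see, for instance, Refs. [10,11]). Lower bounds on the search time of Metropolis algorithms, some allowing adaptive temperatures, have been proved for specially constructed independent-set instances [12].

In this work we treat the algorithms of Ref. [5] on the EA model itself, without assuming equilibration or any picture of the spin glass phase. We derive the asymptotic success probability of a single sample, including the prefactor of its rate. We find $c=D$ for both bond distributions and $d=D/2$ for Gaussian bonds. In the Gaussian case we also prove that $c\ge D/2$ however the temperatures are chosen.

Section 2 defines the model and the algorithms. In Sec. 3 we obtain the success probability and its size dependence. Section 4 deals with arbitrary temperatures, and Sec. 5 contains the conclusions.

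## 2. Model and Algorithm

We place spins $\sigma_x=\pm1$ on a periodic hypercubic lattice of side $L$ and fixed dimension $D\ge2$, with

$$H(\sigma)=-\sum_{(x,y)}J_{xy}\sigma_x\sigma_y .$$

In the bimodal (EAB) model $J_{xy}=\pm1$. Our EAB results hold for every choice of signs, so they cover the constrained samples of Ref. [5]. In the Gaussian (EAG) model the bonds are independent standard normal variables, and the GS is almost surely unique up to a global flip. A property holds for *typical* EAG samples if its probability tends to one as $L\to\infty$.

Let $G$ be the set of GSs, $E_0$ their energy, and $\pi_\beta$ the Gibbs measure. We write $\sigma^x$ for $\sigma$ with spin $x$ reversed, and $\Delta_x=H(\sigma^x)-H(\sigma)$.

PT uses temperatures $T_1\ge\dots\ge T_m$. We put $\beta_i=1/T_i$ and $\beta=\beta_m$. An *elementary step* selects a replica $i$ and a site $x$ uniformly, and flips the spin with probability $\min(1,e^{-\beta_i\Delta_x})$. An *exchange trial* proposes to swap the configurations at two neighboring temperatures, with the usual acceptance rule [4]. Both operations preserve $\Pi=\prod_i\pi_{\beta_i}$.

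A PT step (PTS) contains $mN$ elementary steps. The three variants of Ref. [5] are:

- **B:** independent uniform initial configurations, then $t$ PTSs with one exchange trial per PTS.
- **C:** the same, with an exchange trial after every elementary step.
- **A:** one uniform configuration is annealed for $Nt$ elementary steps at each of $T_1,\dots,T_m$. The $m$ resulting configurations start $t$ PTSs of type C.

We denote by $\mathcal P(t)$ the probability that a GS is visited in a given sample, and by $P_0(t)$ its sample average.

A configuration followed through the exchanges will be called a *walker*. It is an example of a *Metropolis trajectory*: a sequence of Metropolis attempts in which each temperature may depend on the whole past, but is fixed before the site and the acceptance variable are drawn. In variant A there are $m$ such trajectories, which share parts of the annealing stage.

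### 2.1. Cells

In the EAG model we use local patterns of bonds. A *core* is one site $x$ (a monomer) or two adjacent sites $x,y$ (a dimer). Its *cell* is the box of sites at maximum-norm distance at most one from the core.

The $p$ sites of the cell outside the core form the *shell*, which is connected because $D\ge2$. Order them as $s_1,\dots,s_p$ so that each $s_i$ with $i\ge2$ is adjacent to an earlier site, its parent. Let $h_x$ be the sum of the bonds from a core site $x$ to the shell. For $0<\delta\le1$, a *$\delta$-cell* satisfies:

1. The bond from $s_i$ to its parent lies in $[(4D)^{p+1-i},\,2(4D)^{p+1-i}]$.
2. Every other bond touching the shell has modulus at most $1/(2D)$.
3. For a monomer, $|h_x|\le\delta/2$. For a dimer, $J_{xy}\in[2,3]$ and $|h_x+h_y|\le\delta$.

These conditions have probability at least a constant times $\delta$, since only one linear combination of bonds is confined to a short interval. We can place $\lfloor L/5\rfloor^D$ boxes whose conditions involve disjoint sets of bonds. Hence, if $N\delta\to\infty$, a typical sample contains at least

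$$c_1N\delta\tag{2}$$

disjoint $\delta$-cells of either prescribed kind, with $c_1=c_1(D)>0$.

The parent bond of $s_i$ exceeds the sum of the moduli of its other bonds, which is at most $(4D-2)(4D)^{p-i}$. Thus all shell spins are equal in a GS. In particular, flipping a monomer in a GS costs at most $\delta$.

## 3. Results

The temperatures may depend on $L$. We call them *admissible* if $T_1$ is bounded by a constant $T_*$, if $m\le e^L$, and if

$$\beta=o(\sqrt L)\quad\text{(EAG)},\qquad \beta\le\frac{\ln L}{5D}\quad\text{(EAB)}.$$

Any fixed set of positive temperatures is admissible for large $L$. Constants $C,c_2,c_3,\dots$ are positive and depend only on $D$ and $T_*$ unless stated otherwise. The value of $C$ may change from line to line. Define

$$\Gamma_i=\sum_{\sigma\in G}\ \sum_{x:\,\sigma^x\notin G}\pi_{\beta_i}(\sigma^x),\qquad \Gamma=\sum_{i=1}^m\Gamma_i,\qquad X=-\ln\pi_\beta(G).\tag{3}$$

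**Theorem 1.** *For admissible temperatures, variants B and C satisfy*

$$\sup_t\big|\mathcal P(t)-(1-e^{-\Gamma t})\big|\to0\qquad(L\to\infty),\tag{4}$$

*uniformly over all EAB samples and over typical EAG samples. Moreover $e^{-X}\le\Gamma\le mNe^{-X}$ for large $L$. For a fixed set of temperatures, variant A satisfies Eq. (4) with $2\Gamma$ in place of $\Gamma$.*

For $0<P<1$, let $t(P)$ be the least $t$ with $P_0(t)\ge P$.

**Theorem 2.** *Fix $T_1>\dots>T_m=T>0$ and any of the three variants.*

*(a) In both models $\ln t(P)=\Theta(N)$. Also $\Gamma=(1+o(1))\Gamma_m$ for all EAB samples and typical EAG samples.*

*(b) In the EAG model, let $u_\infty$ and $f_\infty(T)$ be the limiting GS energy and free energy per spin. Then*

$$\frac{\ln t(P)}N\to\kappa(T)=\frac{u_\infty-f_\infty(T)}T,\qquad c_2T\le\kappa(T)\le\frac{\pi^2\,T}{12\sqrt{2\pi}}.\tag{5}$$

*For fixed $0<P<P'<1$,*

$$\ln t(P)=\mathbb EX+O(\sqrt N),\qquad \ln t(P')-\ln t(P)=\Theta(\sqrt N).\tag{6}$$

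Exponential laws for rare events in Markov chains are classical [13], and we use the usual division of time into blocks. The specific work is to exclude an arrival during the initial relaxation, and to show that an exit from $G$ is almost never followed by a quick return.

### 3.1. Motion near the ground state

**Lemma 1.** *For admissible temperatures, and for all EAB and typical EAG samples, there are an integer function $V\ge0$ and numbers $w\ge1$ and $n$ with the following properties. The function $V$ vanishes exactly on $G$ and changes by at most $D$ in a flip. If $V(\sigma)\le n$, at most $wV(\sigma)$ flips lower $V$, and*

$$\sum_{x:\,V(\sigma^x)>V(\sigma)}\min(1,e^{-\beta\Delta_x})\ge4wn.\tag{7}$$

*One can take $n\ge c_3N/\beta$ (EAG) or $n\ge c_3Ne^{-4D\beta}$ (EAB). In both cases*

$$n/(\beta L^{D-1})\to\infty.\tag{8}$$

*Proof.* For the EAG model, let $V$ be the Hamming distance to the nearer GS. Take $w=1$, $\delta=\min(1,1/\beta)$ and $n=c_1N\delta/12$. By Eq. (2) there are at least $12n$ disjoint monomer cells. If $V\le n$, exactly $V$ flips lower $V$, and at least $11n$ cells agree entirely with the nearer GS. Flipping the core of such a cell raises $V$ and is accepted with probability at least $1/e$. Since $11/e>4$, Eq. (7) follows.

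For the EAB model, take $V=(H-E_0)/4$ and $w=2D+1$. Each $\Delta_x$ is a multiple of $4$ with modulus at most $4D$. Among the sites with $\Delta_x<0$, a fraction at least $1/w$ can be chosen pairwise nonadjacent. Flipping all the chosen spins lowers $V$ by at least their number. Thus at most $wV$ flips lower $V$.

Now choose at least $N/3$ disjoint bonds and satisfy them. Give each of these pairs, and each remaining spin, an independent random overall sign. The mean energy is at most $-N/3$, so $E_0\le-N/3$. For $V\le N/24$ it follows that

$$\sum_x\Delta_x=-4H\ge 2N/3 .$$

At least $N/(6D)$ flips therefore raise $V$, each with acceptance probability at least $e^{-4D\beta}$. We may take $n=Ne^{-4D\beta}/(24Dw)$.

Equation (8) follows from admissibility. ∎

We next apply an exponential drift argument of the type introduced by Hajek [14]. Fix $\lambda\ge2$ and set

$$k=\lfloor n/\lambda^D\rfloor,\qquad \varphi=\lambda^{-\min(V,k)},\qquad \zeta=\lambda^{D-k}.$$

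**Lemma 2.** *For large $L$, a Metropolis attempt $\sigma\to\sigma'$ at any inverse temperature $\beta'\in[0,\beta]$ satisfies*

$$\mathbb E\,\varphi(\sigma')\le(1-1/N)\,\varphi(\sigma)+\zeta.\tag{9}$$

*Consequently $\pi_{\beta'}(G)\le\pi_{\beta'}(\varphi)\le N\zeta$. A trajectory whose inverse temperatures are at most $\beta$ visits $G$ within $s$ attempts with probability at most $\mathbb E\varphi(\sigma_{\rm initial})+s\zeta$.*

*Proof.* If $V<k$, Lemma 1 bounds the mean change of $\varphi$ by

$$\frac{\varphi}{N}\big[-4wn(1-1/\lambda)+wk\lambda^D\big]\le-\frac{wn}N\varphi\le-\frac\varphi N .$$

If $V\ge k$, then $\varphi(\sigma')\le\zeta$. This proves Eq. (9). Averaging it over the invariant measure $\pi_{\beta'}$ gives $\pi_{\beta'}(\varphi)\le N\zeta$. Finally, $\varphi=1$ on $G$, and $\varphi$ minus $\zeta$ times the number of attempts is a supermartingale. Optional stopping gives the last assertion. ∎

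The uniform distribution is $\pi_0$, so the random initial configurations also satisfy $\mathbb E\varphi\le N\zeta$.

### 3.2. Single samples

We now prove Theorem 1. Equation (7) at $V=0$ gives

$$\pi_{\beta_i}(G)\le\Gamma_i\le N\pi_{\beta_i}(G).\tag{10}$$

The weight of $G$ increases with inverse temperature, so the stated bounds on $\Gamma$ follow.

We count time in elementary steps. Appendix A provides an integer

$$R=\lceil\exp(C\beta L^{D-1})\rceil\ge mN\tag{11}$$

with the following property. From any state of the replicas, the distribution after $R$ or more steps has density between $1-e^{-N}$ and $1+e^{-N}$ with respect to $\Pi$. By Eq. (8), $R^3\zeta\to0$ for every fixed $\lambda$.

*Visits in equilibrium.* Let $\mathcal G$ be the set of states in which some replica is a GS. Exchanges neither enter nor leave $\mathcal G$. Under $\Pi$, a given elementary step takes a replica out of $G$ with probability exactly

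$$\nu=\Gamma/(mN),$$

because $\pi_{\beta_i}(\sigma)e^{-\beta_i\Delta_x}=\pi_{\beta_i}(\sigma^x)$. Equation (10) and Lemma 2 give $\Pi(\mathcal G)\le R\nu$ and $\nu\le N\zeta$.

Let $p_\ell$ be the equilibrium probability of a visit to $\mathcal G$ during an interval of $\ell$ steps. The following bounds do not depend on the position of the interval. The last visit occurs either at the final time or immediately before an exit. Therefore

$$p_\ell\le(R+\ell)\nu.\tag{12}$$

Condition on an exit at a given step and at a given temperature. The walker that moved has $\varphi\le1/\lambda$, and the others have their Gibbs distributions. By Lemma 2, any further visit during the interval has probability at most $1/\lambda+m(N+\ell)\zeta$. Exits followed by no further visit are disjoint events for different steps. Hence

$$p_\ell\ge\ell\nu\,[1-1/\lambda-m(N+\ell)\zeta].$$

Since $\lambda$ is arbitrary, we obtain

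$$p_{R^2}=(1+o(1))\,\nu R^2,\qquad \nu R^2\to0.\tag{13}$$

*Visits from a random start.* Fix $z>0$. Divide the first $\lfloor z/\nu\rfloor$ steps into blocks, each made of a short part of length $R$ and a long part of length $R^2$.

Conditionally on the history before a block, its long part contains a visit with probability $(1+o(1))\nu R^2$, uniformly in that history. There are $(1+o(1))z/(\nu R^2)$ blocks. The probability that no long part contains a visit therefore tends to $e^{-z}$.

The remaining times are negligible:

- The first short part contains a visit with probability at most $m(N+R)\zeta=o(1)$, by Lemma 2.
- Each later short part contributes at most $4R\nu$, by Eqs. (11) and (12). Their total is $O(z/R)$.
- The last, incomplete block contributes $O(\nu R^2)=o(1)$.

Thus $\nu$ times the first visit time converges to an exponential variable of mean one. Its limiting distribution function is continuous, so the convergence is uniform. As $t$ PTSs contain $mNt$ elementary steps, this is Eq. (4).

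*Variant A.* The initial distribution entered only through the bound $\mathbb E\varphi=O(N\zeta)$ for each walker. Equation (9) preserves $\mathbb E\varphi\le N\zeta$ throughout the annealing stage.

Suppose that $\Gamma t\le z$. We apply the preceding argument successively to the $m$ annealing segments, each with one replica, and then to the PT stage. By induction, failure in the earlier stages has probability bounded away from zero. Conditioning on it multiplies the bound on $\mathbb E\varphi$ by at most a constant. The total failure probability is therefore

$$e^{-\Gamma t}\prod_ie^{-\Gamma_it}+o(1)=e^{-2\Gamma t}+o(1).$$

For $\Gamma t>z$, some segment has $\Gamma_it>z/m$. That segment alone bounds the failure probability by $e^{-z/m}+o(1)$. Letting $z\to\infty$ completes the proof. ∎

### 3.3. Size dependence

We turn to Theorem 2. In this subsection, constants other than $c_2$ may depend on the fixed temperatures. Consider

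$$X(\beta')=\ln\sum_\sigma e^{-\beta'(H-E_0)}-\ln|G| ,$$

which is convex and nonincreasing in $\beta'$, and is at most $N\ln2$. Lemma 2 with $\lambda=2$ gives

$$X\ge(k-D)\ln2-\ln N .$$

Thus $X=\Theta(N)$ in both models, and $X\ge c_2TN$ for typical EAG samples. Theorem 1 now gives $\ln t(P)=\Theta(N)$.

*EAB model.* For $\beta'\le\beta$, Lemma 2 gives $\pi_{\beta'}(V\le k/2)\le 2^{k/2}N\zeta\to0$. Hence $-X'(\beta')=4\pi_{\beta'}(V)\ge k$ for large $L$. By Eq. (10), $\Gamma_i/\Gamma_m\le Ne^{-k(\beta-\beta_i)}\to0$ for $i<m$.

*EAG model: the mean.* Let $S(T')$ be the Gibbs entropy. Integrating the derivative of the free energy gives

$$X=\frac1T\int_0^T[S(T')-\ln2]\,dT'.$$

A configuration is determined by one spin and by the products $\sigma_x\sigma_y$ on a spanning tree. Therefore $S-\ln2$ is at most the sum of the entropies of these $N-1$ products.

Each product has the distribution of a two-level system with gap $2|J_{xy}-J^*|$, where $J^*$ depends only on $T'$ and the other bonds. The entropy of a two-level system with gap $yT'$ is

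$$s(y)=\ln(1+e^{-y})+\frac{y}{e^y+1},\qquad \int_0^\infty s(y)\,dy=\frac{\pi^2}6.$$

The Gaussian density is at most $1/\sqrt{2\pi}$. Averaging over $J_{xy}$ thus bounds the entropy of each product by $\pi^2T'/(6\sqrt{2\pi})$. For every $T>0$ we obtain

$$\mathbb EX\le\frac{\pi^2}{12\sqrt{2\pi}}\,TN.\tag{14}$$

Since $|\partial X/\partial J_{xy}|\le2\beta$ almost everywhere, the Gaussian Poincaré inequality gives

$$\operatorname{Var}X\le4\beta^2DN.\tag{15}$$

The limits $u_\infty$ and $f_\infty$ exist by the standard division of the lattice into large cubes, because removing a bond changes either energy by at most $|J_{xy}|$. Hence $\mathbb EX/N\to\kappa(T)$. With Theorem 1, this proves Eq. (5) and the first part of Eq. (6). It also gives the upper bound in the second part.

*EAG model: the width.* Typical samples have $X(2\beta)\ge c_2TN/2$. By Eqs. (14) and (15), they also have $X(K\beta)\le c_2TN/4$ for a large constant $K$. Convexity then gives

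$$-X'(\beta')\ge c_4N\qquad(\beta'\le2\beta).\tag{16}$$

As in the EAB model, it follows that $\Gamma_i/\Gamma_m\to0$ for $i<m$.

Write the vector of bonds as $\rho\,\omega$, with $|\omega|=1$. The radius $\rho$ is independent of $\omega$, has density at most one, and typically lies within $10\%$ of $\sqrt{DN}$. Rescaling the bonds is equivalent to rescaling $\beta$. By Eq. (16), two typical samples on the same ray, with radii $\rho<\rho'$, have values of $X$ that differ by at least $c_5\sqrt N(\rho'-\rho)$. Integrating over $\rho$ at fixed $\omega$ gives

$$\Pr(X\in I)\le C|I|/\sqrt N+o(1),\tag{17}$$

uniformly over intervals $I$.

We have $\ln\Gamma=-X+O(\ln N)$. Theorem 1 and Eq. (17) therefore imply, uniformly in $t\ge1$,

$$P_0(t)=\Pr(X\le\ln t)+o(1).\tag{18}$$

By Eq. (17), raising this probability from $P$ to $P'$ requires an increase of $\ln t$ of order at least $\sqrt N$. This completes the proof of Theorem 2. ∎

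## 4. Failure probability for arbitrary temperatures

Equation (5) suggests lowering $T_m$ as the size grows, and this does help. Take $T_m=L^{-1/2}$ in the EAG model. By Appendix A, each group of $R$ steps ends in a GS with conditional probability at least $e^{-X}/2$. Equations (11) and (14), with Markov's inequality, give

$$\ln t(P)=O(L^{D-1/2}).\tag{19}$$

The next theorem limits what any choice of temperatures can achieve.

**Theorem 3.** *There is $\eta=\eta(D)>0$ such that typical EAG samples have the following property. Every Metropolis trajectory started from a uniform configuration visits a GS within $e^{\eta\sqrt N}$ attempts with probability at most $e^{-2\eta\sqrt N}$. Its temperatures may take any values in $[0,\infty]$ and may depend on the bonds and on the entire past.*

We can sum this bound over walkers and independent runs. Any variant of PT or SA that uses at most $e^{\eta\sqrt N}$ walkers and elementary steps in total then succeeds with probability at most $e^{-\eta\sqrt N}$.

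The physical mechanism is that of Huse and Fisher [8]. There are of order $N\delta$ dimers with two nearly degenerate orientations. Temperatures above $\delta$ hardly distinguish these orientations, while below $\delta$ a reorientation takes a time exponential in $1/\delta$. The two costs balance at $\delta\sim N^{-1/2}$.

To turn this into a proof we must control the feedback. Exchanges make the temperature depend on the dimers, so the dimers are not independent. Their barriers also differ, and an adaptive rule could try to fix them one after another. We deal with this by giving each range of barriers its own clock.

### 4.1. A single dimer

Put $\delta=1/(\eta\sqrt N)$, with $\eta$ to be chosen, and take $M\ge c_1N\delta$ disjoint dimer cells. All constants in this proof depend only on $D$. A cell is in one of four states:

- *disordered*, if its shell spins are not all equal;
- *broken*, if the shell is aligned and $\sigma_x\ne\sigma_y$;
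- *right*, if it coincides with a GS on the whole cell;
- *wrong*, if it is obtained from a right state by reversing both core spins.

The list is complete, because $J_{xy}>|h_x|,|h_y|$ forces $\sigma_x=\sigma_y$ in a GS. Define the barrier

$$B=2J_{xy}-2\max(|h_x|,|h_y|)\in(2,6].$$

The following facts hold whatever the spins outside the cell are.

1. In a right or wrong state, the core flips cost $2J_{xy}\pm2h_x$ and $2J_{xy}\pm2h_y$, with a common sign. Both costs are at least $B$. Since $|h_x+h_y|\le\delta$, one of them is at most $B+2\delta$.
2. In a broken state, both core flips lower the energy. One leads to a right state and the other to a wrong state.
3. Flipping a spin of an aligned shell costs at least $8D-2\ge B$.
4. In a disordered state, let $i$ be the first index with $\sigma_{s_i}\ne\sigma_{s_1}$. Flipping $s_i$ lowers the energy, because its parent bond dominates.

Let the attempts occur at the points of an independent Poisson process of rate $N$. Each site is then tried at rate one. At time $v$, let $\beta(v)$ be the inverse temperature of the next attempt, which we include in the known past. We write $\mathcal L$ for the conditional mean rate of change.

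Set $\theta=1/(p+2)$ and $g_0=\theta^{-p}$. Let $f=1$ in wrong states, $f=\theta$ in broken states, and $f=0$ otherwise. Let $g=g_0(1-\theta^{p+1-i})$ in disordered states, with $i$ as in fact 4, and $g=0$ otherwise. Then:

| State | Lower bound on $\mathcal Lf$ | Upper bound on $\mathcal Lg$ |
|---|---|---|
| disordered | $0$ | $-1$ |
| broken | $0$ | $pg_0e^{-\beta(v)B}$ |
| right | $\theta e^{-\beta(v)(B+2\delta)}$ | $pg_0e^{-\beta(v)B}$ |
| wrong | $-(p+2)e^{-\beta(v)B}$ | $pg_0e^{-\beta(v)B}$ |

Two entries need a calculation. In a broken state, fact 2 gives $\mathcal Lf\ge(1-\theta)-\theta-p\theta=0$. In a disordered state, the flip of $s_i$ occurs at rate one and multiplies $1-g/g_0=\theta^{p+1-i}$ by at least $p+2$. The other shell flips have total rate at most $p$ and cannot make this quantity negative. Its mean rate of increase is thus at least $\theta^p$, which gives $\mathcal Lg\le-1$.

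Now let $B_j=6-j\delta$ for $0\le j\le j_*=\lceil4/\delta\rceil$. A cell belongs to class $j$ if $B_j\le B<B_j+\delta$. The clock of this class runs at the rate

$$r_j(v)=e^{-\beta(v)B_j}\,\mathbf 1\{\beta(v)\le1/\delta\}.$$

For small $\delta$ these rates are at most one, and

$$r_j\le r_{j+1}\le e\,r_j.\tag{20}$$

For a cell of class $j$ and a stopping time $S$, define for $v\ge S$

$$\Lambda(v)=\int_S^vr_j,\qquad Y=\Lambda+g-A\,e^{(p+3)\Lambda}f.\tag{21}$$

We choose the constant $A$ so that $A\theta e^{-3}\ge1+pg_0$ and $A\ge2^{p+1}(g_0+1)$.

If $\beta(v)\le1/\delta$, then $e^{-\beta(v)B}\le r_j$ and $e^{-\beta(v)(B+2\delta)}\ge e^{-3}r_j$. In the disordered, broken, right and wrong states respectively, the table bounds $\mathcal LY$ by

$$r_j-1,\qquad r_j[1+pg_0-A(p+3)\theta],\qquad r_j[1+pg_0-A\theta e^{-3}],\qquad r_j[1+pg_0-A].$$

None of these is positive. If $\beta(v)>1/\delta$, the clock stops and $e^{-\beta(v)B}\le e^{-2/\delta}$.

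Put $u=g_0+1$. We conclude that, as long as $\Lambda\le2u$,

$$|Y|\le C,\qquad \mathcal LY\le Ce^{-2/\delta}.\tag{22}$$

We need three further properties of $Y$. First, $Y(S)\le g_0$ always. Second, $Y=\Lambda$ in a right state. Third, a uniform cell is wrong with probability $2^{-p-1}$, so $\mathbb EY(0)\le-1$ when $S=0$.

### 4.2. Combining the clocks

We want to start each clock about $u$ of its own time units before the GS is reached. This is not a stopping time, so we enumerate the possibilities. Equation (20) keeps their number small.

Let $v_*=e^{1/\delta}$. A *label* consists of an index $j_0\in\{0,\dots,j_*+1\}$ and nonnegative integers $k_0,\dots,k_{j_*}$. We require $k_0\le v_*$, $k_j\le4$ for $j\ge1$, and $k_j=0$ for $j<j_0$. For small $\delta$, the number of labels is at most

$$(j_*+2)(v_*+1)5^{j_*}\le e^{8/\delta}.\tag{23}$$

Each label defines stopping times $S_{-1}=0$ and

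$$S_j=\inf\Big\{v\ge S_{j-1}:\int_{S_{j-1}}^vr_j\ge k_ju\Big\}.$$

In particular $S_j=0$ for $j<j_0$.

**Lemma 3.** *For every history and every $v\le v_*$, there is a label for which all $S_j\le v$ and*

$$\int_{S_j}^vr_j<u\quad(j<j_0),\qquad u\le\int_{S_j}^vr_j<2u\quad(j\ge j_0).\tag{24}$$

*Proof.* Let $j_0$ be the first index with $\int_0^vr_j\ge u$, or $j_*+1$ if there is none. For $j\ge j_0$, define successively

$$I_j=\int_{S_{j-1}}^vr_j,\qquad k_j=\lfloor I_j/u\rfloor-1 .$$

We have $I_j\ge u$. For $j=j_0$ this is the definition of $j_0$, and for larger $j$ it follows from $r_j\ge r_{j-1}$. This choice of $k_j$ therefore gives Eq. (24). For $j\ge1$, Eq. (20) gives $I_j<2eu<6u$, so $k_j\le4$. Finally $k_0\le v_*$, because $r_0\le1$. ∎

*Proof of Theorem 3.* Fix a label. Set $y_j=-1$ for $j<j_0$ and $y_j=g_0$ for $j\ge j_0$. To each cell of class $j$ we attach a factor equal to $1$ before $S_j$, and equal to

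$$1+\varepsilon(Y-y_j)$$

from $S_j$ on, with $S=S_j$ in Eq. (21). The factor is frozen when $\Lambda$ reaches $2u$. By Eq. (22), we can choose $\varepsilon=\varepsilon(D)>0$ so that all factors stay in $[1/2,3/2]$. Let $Z$ be their product.

The cells are initially independent, and each factor has initial mean at most one. Hence $\mathbb EZ(0)\le1$. When a factor is switched on at a positive time, it cannot increase, because $Y(S_j)\le g_0$.

A spin flip affects at most one factor, so the drift of $Z$ has no cross terms. Equation (22) gives $\mathcal LZ\le CNe^{-2/\delta}Z$. Thus $Z(v)\exp(-CNe^{-2/\delta}v)$ is a positive supermartingale. Since $Ne^{-2/\delta}v_*\to0$, the maximal inequality gives, for large $L$,

$$\Pr\Big\{\sup_{v\le v_*}Z(v)\ge(1+\varepsilon)^M\Big\}\le2(1+\varepsilon)^{-M}.\tag{25}$$

Suppose that the trajectory is in a GS at some time $v\le v_*$. Every cell is then right, so $Y=\Lambda$. For the label of Lemma 3, no factor is frozen and $Y-y_j\ge1$ in every cell. The event in Eq. (25) therefore occurs for this label. By Eq. (23), a visit before $v_*$ has probability at most

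$$2e^{8/\delta}(1+\varepsilon)^{-M}.$$

We have $M\ge c_1/(\eta^2\delta)$. With $\eta^2=c_1\ln(1+\varepsilon)/11$, the bound is at most $2e^{-3/\delta}$.

Finally, the Poisson process has at least $v_*$ points before time $v_*$ with probability at least $1/2$, independently of the discrete trajectory. A visit within $e^{1/\delta}$ attempts thus has probability at most $4e^{-3/\delta}\le e^{-2/\delta}$. ∎

## 5. Conclusions

We have obtained the asymptotic law for the PT search studied in Ref. [5]. The table compares the fitted growth of $\ln t$ with the growth proved here.

| Model | Fit, Eq. (1) | Fixed temperatures | Best choice of temperatures |
|---|---|---|---|
| 2D EAB | $L^{1/2}$ | $\Theta(L^2)$ | not determined |
| 3D EAB | $L$ | $\Theta(L^3)$ | not determined |
| 2D EAG | $L^{1/2}$ | $\kappa(T_m)L^2$ | between orders $L$ and $L^{3/2}$ |
| 3D EAG | $L$ | $\kappa(T_m)L^3$ | between orders $L^{3/2}$ and $L^{5/2}$ |

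For Gaussian bonds, no tuning of the temperatures recovers the fitted exponents at large sizes.

Theorem 1 confirms two observations of Ref. [5]. The failure probability of a single sample decays exponentially in $t$, and a fixed number of independent runs is equivalent to one run of the same total length. The observed dependence on the product $mt$ does not persist. For fixed distinct temperatures $\Gamma\sim\Gamma_m$, so variants B and C asymptotically need $m$ times as many elementary steps as plain Metropolis dynamics at $T_m$.

These are large-size statements, and they do not contradict Eq. (1) as an interpolation for the sizes simulated. For example, the data of Ref. [6] give $\mathbb EX\approx7.5$ for the 3D EAG model at $L=10$ and $T=0.2$. At such sizes the relaxation time, which exchanges are designed to reduce, can still dominate the search.

Some questions remain open. We have not closed the gap between Theorem 3 and Eq. (19), nor shown that $X/N$ converges for bimodal bonds. Theorem 3 does not cover cluster moves or resampling of a population.

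## Appendix A: Relaxation time

We prove the property stated with Eq. (11), assuming only $T_1\le T_*$ and $m\le e^L$. The first step is the standard canonical-path estimate [15,16].

Order the sites lexicographically. Let $W$ be the largest sum of $|J_{xy}|$ over the bonds that join an initial segment of this order to its complement. Each such cut contains $O(L^{D-1})$ bonds. Hence $W\le CL^{D-1}$ for every EAB sample. The same holds for typical EAG samples, by $\mathbb Ee^{|J|}<3$ and a union bound over the $N$ cuts. Every bond lies in some cut, so $|J_{xy}|\le W$.

*Largest nontrivial eigenvalue.* Let $Q_i$ be the single-replica Metropolis kernel at $\beta_i$, and write $\pi=\pi_{\beta_i}$. Join $\sigma$ to $\sigma'$ by correcting the spins in order. An intermediate configuration $\xi$ agrees with $\sigma'$ on an initial segment and with $\sigma$ elsewhere. Let $\bar\xi$ make the opposite choices. Then

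$$\pi(\sigma)\pi(\sigma')\le e^{4\beta W}\pi(\xi)\pi(\bar\xi).$$

For a given transition, $\bar\xi$ determines the pair $(\sigma,\sigma')$. We may take $\xi$ to be either endpoint of the transition. The equilibrium flow through it is $1/N$ times the smaller Gibbs weight of its endpoints. The congestion is therefore at most $Ne^{4\beta W}$. Paths have length at most $N$, so the spectral gap of $Q_i$ is at least

$$\gamma=N^{-2}e^{-4\beta W}.$$

*Smallest eigenvalue.* Now take $Q=Q_m$ and $\pi=\pi_\beta$. Put $\chi(\sigma)=Q(\sigma,\sigma)$ and $\bar\chi=\pi(\chi)$.

Choose a site on a bond of modulus at least one. Such a bond exists in all EAB and typical EAG samples. From any configuration, all bonds at this site can be satisfied by flipping at most $2D$ neighbors, at a cost of at most $8D^2W$. They are thus all satisfied with probability at least $2^{-2D}e^{-8D^2\beta W}$. A flip of the site then costs at least $2$, so

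$$\bar\chi\ge N^{-1}2^{-2D}e^{-8D^2\beta W}(1-e^{-2/T_*}).$$

For a function $\psi$, put $\tilde\psi=\psi\prod_x\sigma_x$. Every flip reverses the product, and therefore

$$\langle\psi,(1+Q)\psi\rangle=\langle\tilde\psi,(1-Q)\tilde\psi\rangle+2\pi(\chi\tilde\psi^2)\ge\gamma\operatorname{Var}\tilde\psi+2\pi(\chi\tilde\psi^2).$$

We also have $\bar\chi\,\pi(\tilde\psi)^2\le2\pi(\chi\tilde\psi^2)+2\operatorname{Var}\tilde\psi$. Since $\|\psi\|^2=\operatorname{Var}\tilde\psi+\pi(\tilde\psi)^2$, it follows that

$$\langle\psi,(1+Q)\psi\rangle\ge\tfrac13\gamma\bar\chi\,\|\psi\|^2 .$$

*All replicas.* Each eigenvalue of an elementary PT step is an average of $m$ eigenvalues, one from each $Q_i$. On functions of mean zero in $L^2(\Pi)$, this step therefore has norm at most $1-\gamma\bar\chi/(3m)$. Exchange trials preserve $\Pi$ and cannot increase this norm.

After $s$ elementary steps, with any prescribed schedule of exchanges, the density with respect to $\Pi$ differs from one by at most

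$$\frac{e^{-s\gamma\bar\chi/(3m)}}{\min\Pi}\le\exp\Big[-\frac{s\gamma\bar\chi}{3m}+mN(\ln2+2D\beta W)\Big].$$

This is at most $e^{-N}$ for $s\ge\exp(C\beta L^{D-1})$, provided $C$ is large enough.
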